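\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\reg}{reg}

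\title{A Uniform Finiteness Theorem for Syzygies of Hierarchical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ho{\c s}ten and Sullivant proved that, as one dimension of a contingency table
grows, the moves in a minimal Markov basis of a hierarchical model involve a
bounded number of slices. We show that a single constant $c$ governs the whole
minimal free resolution: minimal $p$-th syzygies involve at most $p+c$ slices,
and this is attained for all large $p$. We bound $c$ in terms of Graver bases,
and give exact formulas for $c$ and for the Markov complexity. For normal
models $c$ is the rank of an explicit lattice. We also extend the independent
set theorem to all syzygies, and compute the syzygy complexities of
$K\times3\times3$ tables.
\end{abstract}

\section{Introduction}

Fix integers $d_1,\ldots,d_n\geq2$ and a simplicial complex $\Delta$ with
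vertex set $[n]$. A contingency table is an array of counts of size
$d_1\times\cdots\times d_n$, and its \emph{slices} are the $d_1$ subarrays
obtained by fixing the first index. The sufficient statistics of the
hierarchical model $\Delta$ are the margins of the table on the facets of
$\Delta$. Tables with equal margins form a \emph{fiber}, and a \emph{Markov
basis} is a set of moves that connects every fiber. Diaconis and Sturmfels
\cite{DS} identified Markov bases with the binomial generating sets of the
toric ideal of the model.

Suppose that $d_2,\ldots,d_n$ are fixed and $d_1$ grows. Building on
\cite{AT,SS}, Ho{\c s}ten and Sullivant \cite{HS} proved that the number of
nonzero slices in a move of a minimal Markov basis stays bounded. The best
bound is the \emph{Markov complexity} $m$. They showed that $m$ is at most the
\emph{Graver complexity} $g$, for which they gave a formula. The number $g$ can
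be exponential in the size of a slice \cite{BO}.

A minimal Markov basis is the first step in the minimal free resolution of the
toric ring, taken over a field $\kk$. The later steps can also be read from the
fibers. The supports of the tables in a fiber generate a simplicial complex,
and the number of \emph{minimal $p$-th syzygies} with these margins is the
dimension of its reduced homology in degree $p-1$ \cite[Theorem 9.2]{MS}. The
\emph{type} of such a syzygy is the number of nonzero slices of any table in
the fiber. Let $m_p$ be the largest type of a minimal $p$-th syzygy as $d_1$
varies, so that $m_1=m$.

The theorem of \cite{HS} has been extended in two directions. Hillar and
Sullivant \cite{HiS} proved the \emph{independent set theorem}, in which
several pairwise nonadjacent variables grow. Nagel and R\"omer \cite{NR} proved
a stabilization theorem for syzygies in each fixed homological degree, which
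implies that every $m_p$ is finite. Both proofs use Noetherianity and give no
bounds. Combining \cite{HS} with the Taylor resolution gives $m_p\leq gp$. Our
main theorem replaces the slope $g$ by $1$, which is its true value for every
model. To state it, put
$$\rho\;=\sum_{F\in\Delta,\ F\cup\{1\}\notin\Delta}\ \prod_{j\in F}(d_j-1).$$

\begin{thm}\label{thm:main}
Let $\Delta$ be different from the full simplex, and fix $d_2,\ldots,d_n$.
There is an integer $c$ such that, for all $p$ and all $d_1$, every minimal
$p$-th syzygy has type at most $p+c$, and the following hold.
\begin{enumerate}
\item The sequence $m_p-p$ is nondecreasing, and $m_p=p+c$ for all large $p$.
\item We have $\rho\leq c\leq\mu$, where $\mu$ is computed from Graver bases as
in Definition \ref{defn:mu}.
\item If the model is normal for every $d_1$, then $c=\rho$. In particular, its
Markov complexity is at most $\rho+1$.
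\end{enumerate}
\end{thm}

The case $p=1$ says that the complex of a fiber with many nonzero slices is
connected, which is the theorem of \cite{HS}. By Theorem \ref{thm:main}, each
further slice kills one more homology group. The number $\rho+1$ in the last
part is at most the number of cells in a slice. For $K\times3\times3$ tables it
equals $5$, the exact value found by Aoki and Takemura \cite{AT}, whereas
$g=9$.

Bounds of the shape $p+c$ are familiar for FI-modules and twisted commutative
algebras \cite{CE,SaS}, and a local cohomology formula for the constant of an
FI-module appears in \cite{NSS}. These results served as our models. Murai
\cite{Mu} described entire Betti tables for symmetric monomial ideals with one
variable in each slice.

Section 2 sets up the algebra and shows that $m_p$ is strictly increasing.
Section 3 proves the upper bound. In Section 4 we obtain exact formulas for
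$m$, $m_p$ and $c$, and finish the proof of Theorem \ref{thm:main}. Section 5
determines when the theorem survives with several growing variables, and proves
an effective independent set theorem for all syzygies. The last section lists
all the numbers $m_p$ for some standard models.

\section{From Moves to Syzygies}

Let $A$ be a nonnegative integer matrix with $\ell$ columns, none of them zero,
and let $B$ be an integer matrix with $\ell$ columns. A \emph{table} with $r$
slices is an element $\bfx=(x_1,\ldots,x_r)$ of $(\nn^\ell)^r$, and $|\bfx|$ is
the sum of its entries. The generalized Lawrence lifting
$\Lambda=\Lambda(A,B,r)$ is the map
$$\bfx\longmapsto\bigl(Ax_1,\ldots,Ax_r,\,B(x_1+\cdots+x_r)\bigr).$$
We assume that $\ker A\neq0$, and we write $\rho$ for the rank of the lattice
$B(\ker_\zz A)$. We call $\Lambda$ \emph{normal} if the semigroup generated by
its columns is the intersection of the cone and the lattice that they generate.

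The margin map of a hierarchical model has this form with $r=d_1$
\cite[Section 2]{HS}. Here $A$ takes the margins of a slice on the link of the
vertex $1$, and $B$ takes its margins on the facets that miss $1$. The
condition $\ker A\neq0$ says that $\Delta$ is not the full simplex. The margin
map of a complex $\Gamma$ has rank $\sum_{F\in\Gamma}\prod_{j\in F}(d_j-1)$
\cite{HS02}, so our two definitions of $\rho$ agree.

Let $S=\kk[y_1,\ldots,y_\ell]$ and $S^{(r)}=S^{\otimes r}$. The monomials
$y^{\bfx}$ of $S^{(r)}$ correspond to tables. Let $I^{(r)}$ be the toric ideal
of $\Lambda$, and put $R^{(r)}=S^{(r)}/I^{(r)}$. These rings are positively
graded by $\deg y^\bfx=\Lambda\bfx$.

\begin{defn}
A \emph{minimal $p$-th syzygy} is a homogeneous basis element of the $p$-th
module in the minimal free resolution of $R^{(r)}$. If its degree is
$(b_1,\ldots,b_r,e)$, its \emph{type} is the number of nonzero $b_i$. The
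\emph{$p$-th syzygy complexity} $m_p$ is the supremum of these types over all
$r$.
\end{defn}

The degrees of the minimal $p$-th syzygies are those of
$\Tor_p^{S^{(r)}}(R^{(r)},\kk)$. In a given degree, the Koszul complex that
computes this space involves only the slices with $b_i\neq0$. Hence empty
slices may be added or removed at will. We have $m_0=0$, and $m_1$ is the
Markov complexity $m$.

\begin{ex}\label{ex:ci}
Let $\Delta=\{\{1,3\},\{2,3\}\}$ and $d_2=2$. Then $R^{(r)}$ is a tensor
product of $d_3$ copies of the ring defined by the $2\times2$ minors of an
$r\times2$ matrix. In the Eagon--Northcott resolution of one factor, the
largest type in homological degree $q\geq1$ is $q+1$, once $r$ is large.
Different factors can use disjoint slices. Thus $m_p=p+\min(p,d_3)$.
\end{ex}

The next lemma adapts the standard proof that the largest shifts in a
resolution increase up to the codimension.

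\begin{lemma}\label{lem:mono}
For all $p\geq0$ we have $m_{p+1}\geq m_p+1$.
\end{lemma}

\begin{proof}
Take a minimal $p$-th syzygy $\epsilon$ of type $s$, supported on the first $s$
slices, and let $r=s+2p+2$. Let $F_\bullet$ be the minimal resolution of
$R^{(r)}$, and let $S'$ be the quotient of $S^{(r)}$ by the variables of the
first $s$ slices. Choose $0\neq u\in\ker_\zz A$. Placing the move $(u,-u)$ on
$p+1$ disjoint pairs of the other slices gives binomials in $I^{(r)}$ that form
a regular sequence on $S'$. Therefore $\Ext^p(R^{(r)},S')=0$.

Let $\epsilon^*\in\Hom(F_p,S')$ take the coefficient of $\epsilon$. It is not a
coboundary, since coboundaries have values in the maximal ideal. So it is not a
cocycle, and there is a basis element $\epsilon'$ of $F_{p+1}$ such that the
coefficient of $\epsilon$ in $\partial\epsilon'$ is nonzero in $S'$. This
coefficient is homogeneous, and it contains a monomial $y^\bfx\neq1$ that
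avoids the first $s$ slices. Then $\deg\epsilon'=\deg\epsilon+\Lambda\bfx$, so
$\epsilon'$ has type greater than $s$.
\end{proof}

\section{Proof of the Upper Bound}

Recall that a sum of integer vectors is \emph{conformal} if there is no
cancellation in any coordinate. The Graver basis $\cG(A)$ is the finite set of
nonzero vectors in $\ker_\zz A$ that are not conformal sums of two such
vectors. Every element of $\ker_\zz A$ is a conformal sum of elements of
$\cG(A)$. We write $u=u^+-u^-$, and we call $|u^+|$ the degree of $u$.

\begin{defn}\label{defn:mu}
Let $V=\{Bu:u\in\cG(A)\}\setminus\{0\}$. A \emph{minimal relation} is a
nonempty multiset of elements of $V$ that sums to zero and is minimal with this
property. For $v\in V$, let $\mu(v)$ be the largest multiplicity of $v$ in a
minimal relation. Put $\mu=\sum_{v\in V}\mu(v)$.
\end{defn}

By \cite[Section 3]{HS}, the Graver complexity $g$ is the largest $1$-norm of
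an element of $\cG(B\cdot\cG(A))$. A minimal relation gives a nonnegative
element of this Graver basis, so it has at most $g$ terms. Hence
$\mu\leq|V|(g-1)$. In Example \ref{ex:ci} we have $\mu=2d_3$ and $g=2$.

\begin{thm}\label{thm:upper}
For all $p$ we have $m_p\leq p+\mu$. Moreover, suppose that the elements of
$\cG(A)$ have degree at most $\gamma$. Then every minimal $p$-th syzygy has
degree $\Lambda\bfw$ for some table $\bfw$ with
$|\bfw|\leq\gamma(p+\ell g\mu)$.
\end{thm}

We will read a table from left to right, in the spirit of the automata of
\cite{KLS}, and record only those slices that offer a move which is still in
short supply. For $a\in\nn^\ell$ let
$$D(a)=\{Bu:\ u\in\cG(A),\ u^+\leq a\}\setminus\{0\}.$$
Then $D(0)=\emptyset$, and $a\leq a'$ implies $D(a)\subseteq D(a')$.

Given a table $\bfx$, we define its \emph{exceptional} indices recursively.
Suppose that those less than $j$ are known. Call $U\subseteq V$ \emph{full at
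$j$} if there are a set $X$ of exceptional indices less than $j$ and a map
$\phi:X\to U$ such that
$$\phi(i)\in D(x_i)\subseteq U\ \text{ for } i\in X,\qquad
|\phi^{-1}(v)|=\mu(v)\ \text{ for } v\in U.$$
The empty set is full. If $U$ and $U'$ are full, with witnesses $(X,\phi)$ and
$(X',\phi')$, then $X$ is disjoint from $\phi'^{-1}(U'\setminus U)$, and these
two sets together show that $U\cup U'$ is full. So there is a largest set $U_j$
that is full at $j$. We declare $j$ to be exceptional if
$D(x_j)\not\subseteq U_j$.

The \emph{skeleton} of $\bfx$ is the table $\bfz$ with $z_j=x_j$ for
exceptional $j$, and $z_j=0$ otherwise. Exceptional slices are nonzero. The
sets $U_j$ increase with $j$, and $U_j$ depends only on $z_1,\ldots,z_{j-1}$.

\begin{lemma}\label{lem:hall}
A table has at most $\mu$ exceptional indices.
\end{lemma}

\begin{proof}
We show by induction on $j$ that the exceptional indices $i\leq j$ admit a map
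$\psi$ with $\psi(i)\in D(x_i)$ that takes each value $v$ at most $\mu(v)$
times. Suppose that this first fails at $j$. By Hall's marriage theorem there
is a set $X$ of exceptional indices less than $j$ such that
$$|X|+1>\sum_{v\in U}\mu(v),\qquad\text{where }
U=D(x_j)\cup\bigcup_{i\in X}D(x_i).$$
The map $\psi$ for the earlier indices sends $X$ into $U$, so on $X$ it takes
each $v\in U$ exactly $\mu(v)$ times. Thus $U$ is full at $j$. Then $j$ is not
exceptional, which is a contradiction.
\end{proof}

Fix a term order $\prec$ on $\nn^\ell$ and extend it to a group order on
$\zz^\ell$. Compare two tables by applying $\prec$ to the last slice in which
they differ. This is a term order on $S^{(r)}$. A table is \emph{standard} if
it is the smallest in its fiber. Any table that is entrywise below a standard
table is standard.

\begin{lemma}\label{lem:reroute}
Let $\bfx=(x_1,\ldots,x_j)$ have skeleton $\bfz$. Suppose that
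$(x_1,\ldots,x_{j-1})$ is standard and $\bfx$ is not. If $j$ is exceptional,
then $\bfz$ is not standard. If $j$ is not exceptional, then there is
$u\in\cG(A)$ with $u^+\leq x_j$ such that $(z_1,\ldots,z_{j-1},u^+)$ is not
standard.
\end{lemma}

\begin{proof}
Let $\bfx'$ be a smaller table in the fiber of $\bfx$. Since the first $j-1$
slices of $\bfx$ form a standard table, $x_j-x_j'\succ0$. Write each $x_i-x_i'$
as a conformal sum of elements of $\cG(A)$, which we call the \emph{pieces} in
slice $i$. Any collection of pieces can be subtracted from $\bfx$ without
creating negative entries.

The images of all the pieces under $B$ sum to zero. Partition the pieces into
minimal groups with this property. In one of the groups, the pieces in slice
$j$ have sum $\succ0$. Keep only this group. If it is a single piece $u$ with
$Bu=0$, then $u$ lies in slice $j$ and both claims are clear. Otherwise the
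images of its pieces form a minimal relation.

Let $(X,\phi)$ be a witness for $U_j$. Remove all pieces in slices $i<j$ whose
images lie in $U_j$. This removes every piece in a nonexceptional slice $i<j$,
and every piece in a slice of $X$. If $j$ is not exceptional, choose a piece
$u\succ0$ in slice $j$, and remove the other pieces in that slice as well.
Their images also lie in $U_j$.

At most $\mu(v)$ of the removed pieces have image $v$. We assign to them
distinct indices $i\in\phi^{-1}(v)$, and in each such slice we insert a vector
$u'\in\cG(A)$ with $Bu'=v$ and $u'^+\leq x_i$. The result is a move in
$\ker\Lambda$ whose last slice is $\succ0$. It can be subtracted from $\bfz$ in
the first case, and from $(z_1,\ldots,z_{j-1},u^+)$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $M=S^{(r)}/\mathrm{in}(I^{(r)})$. It has the standard tables as a basis. By
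upper semicontinuity \cite[Theorem 8.29]{MS}, every minimal $p$-th syzygy has
degree $\Lambda\bfw$ for a table $\bfw$ with $\Tor_p(M,\kk)_\bfw\neq0$.

Order skeletons by applying $\prec$ to the \emph{first} slice in which they
differ. Suppose that $\bfx\leq\bfx'$ entrywise, and that their skeletons $\bfz$
and $\bfz'$ first differ at $j$. The two tables have the same set $U_j$. So
either $z_j=0$, or $z_j=x_j\leq x'_j=z'_j$. In both cases $z_j\prec z'_j$. Thus
multiplication by a variable never lowers the skeleton, and the skeletons
filter $M$ by submodules. The quotient $M_\bfz$ has as a basis the standard
tables with skeleton $\bfz$. The induced filtration of the Koszul complex is
finite in degree $\bfw$, so $\Tor_p(M_\bfz,\kk)_\bfw\neq0$ for some $\bfz$.
This $\bfz$ is standard.

For nonexceptional $j$, let $J_j\subset S$ be generated by the monomials
$y^{u^+}$, where $u\in\cG(A)$ is such that either $Bu\notin U_j\cup\{0\}$ or
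$(z_1,\ldots,z_{j-1},u^+)$ is not standard. Lemma \ref{lem:reroute} and
induction on $j$ show that $\bfx$ is standard with skeleton $\bfz$ if and only
if $x_j=z_j$ for all exceptional $j$ and $y^{x_j}\notin J_j$ for all other $j$.
Therefore
$$M_\bfz=N_1\otimes\cdots\otimes N_r,$$
where $N_j$ is a copy of $\kk$ in degree $z_j$ if $j$ is exceptional, and
$N_j=S/J_j$ otherwise. By the K\"unneth formula we can write $p=\sum p_j$ with
$\Tor^S_{p_j}(N_j,\kk)_{w_j}\neq0$ for all $j$.

Let $j$ be nonexceptional. By the Taylor resolution, $y^{w_j}$ is the least
common multiple of $p_j$ generators of $J_j$. Hence $|w_j|\leq\gamma p_j$, and
$w_j\neq0$ forces $p_j\geq1$. So $\bfw$ is nonzero in at most $p$
nonexceptional slices, and Lemma \ref{lem:hall} gives $m_p\leq p+\mu$.

Finally, each minimal generator of $\mathrm{in}(I^{(r)})$ is the positive part
of an element of $\cG(\Lambda)$ \cite[Lemma 4.6]{St}. The pieces of such an
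element form a single minimal group, so there are at most $g$ of them. As
$y^\bfw$ is a least common multiple of these generators, all entries of $\bfw$
are at most $g\gamma$. The exceptional slices thus contribute at most
$\mu\ell g\gamma$ to $|\bfw|$.
\end{proof}

By Lemma \ref{lem:mono} and Theorem \ref{thm:upper}, the sequence $m_p-p$ is
nondecreasing and bounded. We define $c$ to be its eventual value. Example
\ref{ex:ci} has $c=\mu/2$ and $g=2$. So the bound $\mu$ cannot be lowered by
more than a factor of two, and no function of $g$ alone bounds $c$.

\section{Proof of the Exact Formulas}

For $b\in A\nn^\ell$ let $\cF_b=\{a\in\nn^\ell:Aa=b\}$. Let $S_b$ be the span
of the monomials $y^a$ with $a\in\cF_b$, and let $L(b)$ be the span of the
Laurent monomials $t^{Ba}$ with $a\in\cF_b$. In this section we grade $R^{(r)}$
only by $(b_1,\ldots,b_r)$. Its component of this degree is the product
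$L(b_1)\cdots L(b_r)$, formed in the ring of Laurent polynomials.

\begin{defn}
The \emph{Cayley ring} of a list $\bfb=(b_1,\ldots,b_s)$ is the toric ring
$$T(\bfb)=\bigoplus_{\bfk\in\nn^s}L(b_1)^{k_1}\cdots L(b_s)^{k_s}.$$
We view it as a quotient of the polynomial ring
$\mathrm{Sym}(S_{b_1}\oplus\cdots\oplus S_{b_s})$, which has one variable of
degree one for each pair $(i,a)$ with $a\in\cF_{b_i}$. A nonzero $b$ is
\emph{atomic} if $\cF_b$ is not a Minkowski sum $\cF_{b'}+\cF_{b''}$ with $b'$
and $b''$ nonzero.
\end{defn}

The ideals of $S$ generated by the spaces $S_b$ for atomic $b$ form an
antichain. Antichains of monomial ideals are finite by a theorem of Maclagan
\cite{Ma}, so there are finitely many atomic degrees. An algorithm that lists
them is given in \cite{EHK}. Let $\beta_1,\ldots,\beta_N$ be the atomic
degrees, and put $T=T(\beta_1,\ldots,\beta_N)$. This ring is $\nn^N$-graded. We
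write $H^j_\mm$ for local cohomology at the homogeneous maximal ideal.

\begin{thm}\label{thm:exact}
The following hold.
\begin{enumerate}
\item The number $m_p$ is the largest degree of a minimal $p$-th syzygy of a
Cayley ring. Lists of atomic degrees suffice.
\item If $\rho>0$, then the Markov complexity $m$ is the least integer
$e\geq2$ such that the toric ideal of $T$ is generated in degree at most $e$.
\item We have
$$c=\max\Bigl\{\,j+\sum_{i=1}^N\max(a_i,-1)\ :\ H^j_\mm(T)_\bfa\neq0\Bigr\}.$$
If $(j,\bfa)$ attains the maximum, then $m_p=p+c$ for all
$p\geq\sum_i\max(1,-a_i)\,|\cF_{\beta_i}|$.
\end{enumerate}
\end{thm}

By local duality, the maximum in part 3 can be read from the generator degrees
of finitely many Ext modules, so $c$ is computable. For $p=1$, $B$ the identity
and a list of length one, the inequality in part 1 that bounds the degree by
$m$ is due to Koyama, Ogawa and Takemura \cite{KOT}.

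The proof uses three lemmas. Let $\cK(\bfb;\bfk)$ be the component of degree
$\bfk$ of the Koszul complex of $T(\bfb)$, and let $\one=(1,\ldots,1)$.

\begin{lemma}\label{lem:cube}
The largest length of a list $\bfb$ with $H_p\cK(\bfb;\one)\neq0$ is $m_p$, and
it is attained by a list of atomic degrees.
\end{lemma}

\begin{proof}
For a list of length $s$ we have
$$\cK(\bfb;\one)_p=\bigoplus_{X\subseteq[s],\,|X|=p}\
\Bigl(\bigotimes_{i\in X}S_{b_i}\Bigr)\otimes\prod_{i\notin X}L(b_i).$$
The direct sum of these complexes over all $\bfb$ is a complex $E$ of finitely
generated graded $S^{(s)}$-modules. Its summand indexed by $X$ is
$S^{\otimes X}\otimes R^{(s-|X|)}$, with the second factor placed on the slices
outside $X$.

If some $b_i$ is zero, then $\cK(\bfb;\one)$ is the cone of an identity map and
is acyclic. Hence $E\otimes^{\mathbf L}\kk$ is also acyclic in such degrees. If
no $b_i$ is zero, then the summands with $X\neq\emptyset$ have no Tor in degree
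$\bfb$, because $S^{\otimes X}$ is free with its generator in degree zero. In
such a degree,
$$H_p(E\otimes^{\mathbf L}\kk)_\bfb=\Tor_p(R^{(s)},\kk)_\bfb .$$
By Nakayama's lemma, $E$ and $E\otimes^{\mathbf L}\kk$ have their lowest
homology in the same position. So the least $p$ with $H_p(E)\neq0$ is the least
$p$ for which a minimal $p$-th syzygy of type $s$ exists. Since $m_p$ is
strictly increasing, $H_p(E)$ is zero for $s>m_p$ and nonzero for $s=m_p$.

Now let $s=m_p$, and choose $\bfb$ with $H_p\cK(\bfb;\one)\neq0$ and
$\sum|b_i|$ minimal. No $b_i$ is zero. Suppose that, say,
$\cF_{b_1}=\cF_{b'}+\cF_{b''}$ with $b',b''\neq0$. Then $L(b_1)=L(b')L(b'')$.
Let $Y(b)$ be the complex $\cK(b_2,\ldots,b_s;\one)$ with each product
$\prod L(b_i)$ multiplied by $L(b)$. Multiplication gives a commutative square
$$\begin{array}{ccc}
P=S_{b'}\otimes S_{b''}\otimes Y(0)&\longrightarrow&Q'=S_{b''}\otimes Y(b')\\
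\downarrow&&\downarrow\\
Q''=S_{b'}\otimes Y(b'')&\longrightarrow&Q=Y(b_1).
\end{array}$$
Its total complex is $\cK(b',b'',b_2,\ldots,b_s;\one)$, which has $H_p=0$
because $s+1>m_p$. The cones of $P\to Q'$ and $P\to Q''$ have $H_p=0$ by the
minimality of $\bfb$. Two long exact sequences now give
$H_p\cone(Q''\to Q)=0$, and then $H_p\cone(P\to Q)=0$. But $P\to Q$ factors
through the split surjection $S_{b'}\otimes S_{b''}\to S_{b_1}$, so
$\cK(\bfb;\one)$ is a direct summand of $\cone(P\to Q)$. This is a
contradiction.
\end{proof}

To pass to arbitrary $\bfk$ in every characteristic, we use a device that goes
back to Kempf \cite{Ke}.

\begin{lemma}\label{lem:polar}
If $H_p\cK(\bfb;\bfk)\neq0$, then $|\bfk|\leq m_p$.
\end{lemma}

\begin{proof}
Discard the indices with $k_i=0$ and use induction on $\sum(k_i-1)$. Lemma
\ref{lem:cube} is the base case, so assume that $k=k_1\geq2$. Put $W=S_{b_1}$.
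Let $Y_j$ be the component of degree $(j,k_2,\ldots,k_s)$ of the Koszul complex
of $T(\bfb)$ on the variables of $b_2,\ldots,b_s$. Then
$Y=\bigoplus_{j\geq0}Y_j$ is a complex of graded $\mathrm{Sym}(W)$-modules.
Writing $\Kos$ for the Koszul complex on $W$, we have
$\cK(\bfb;\bfk)=\Kos(Y)_k$. The quotient of this complex by
$\Kos(Y_{\geq1})_k$ is $\bigwedge^kW\otimes Y_0$, shifted by $k$.

Note that $Y_0=\cK(b_2,\ldots,b_s;k_2,\ldots,k_s)$. If $H_{p-k}(Y_0)\neq0$,
then induction and Lemma \ref{lem:mono} give
$|\bfk|-k\leq m_{p-k}\leq m_p-k$. Otherwise the map
$\iota:H_p\Kos(Y_{\geq1})_k\to H_p\Kos(Y)_k$ is onto, and so it is nonzero.
Consider the multiplication map
$$\nu:W\otimes\Kos(Y)_{k-1}\longrightarrow\Kos(Y_{\geq1})_k .$$
Since $W$ annihilates Koszul homology, $\iota\circ H_p(\nu)=0$. Thus $H_p(\nu)$
is not onto, and $H_p\cone(\nu)\neq0$. But $\cone(\nu)$ is the complex
$\cK(b_1,b_1,b_2,\ldots,b_s;1,k-1,k_2,\ldots,k_s)$, to which the induction
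hypothesis applies.
\end{proof}

The last lemma is a variant of the K\"unneth formula of Goto and Watanabe
\cite{GW}.

\begin{lemma}\label{lem:segre}
Let $Q$ be a standard $\nn^N$-graded algebra, let
$P=\kk[\xi_1,\ldots,\xi_\kappa]$, and fix $i\in[N]$. Put
$Q'=\bigoplus_\bfa Q_\bfa\otimes P_{a_i}$. Then
$$H^j_\mm(Q')_\bfa\cong\begin{cases}
H^j_\mm(Q)_\bfa\otimes P_{a_i}&\text{if }a_i\geq0,\\
H^{j-\kappa+1}_\mm(Q)_\bfa\otimes H^\kappa_{(\xi)}(P)_{a_i}&\text{if }a_i<0.
\end{cases}$$
\end{lemma}

\begin{proof}
The ring $Q'$ is the sum of the components of $Q\otimes P$ of degrees
$(\bfa,a_i)$. Let $\mm$ be the maximal ideal of $Q$, and let
$\mathfrak n\subset Q$ be the ideal of the algebra generators whose $i$-th
degree is zero. Up to radical, the maximal ideal of $Q'$ generates the ideal
$(\mm)\cap(\mathfrak n,\xi)$ of $Q\otimes P$. We apply the Mayer--Vietoris
sequence to this intersection in degree $(\bfa,a_i)$.

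The local cohomology at $(\mathfrak n,\xi)$ is
$H_{\mathfrak n}(Q)\otimes H^\kappa_{(\xi)}(P)$. It vanishes in this degree,
since the first factor needs $a_i\geq0$ and the second needs $a_i<0$. The local
cohomology at $(\mm)$ is $H_\mm(Q)\otimes P$, which contributes only if
$a_i\geq0$. The $(j+1)$-st local cohomology at the sum $(\mm,\xi)$ is
$H^{j+1-\kappa}_\mm(Q)\otimes H^\kappa_{(\xi)}(P)$, which contributes only if
$a_i<0$. The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Part 1 follows from Lemmas \ref{lem:cube} and \ref{lem:polar}. For a vector
$\kappa$ of positive integers, let $T^\kappa$ be the Cayley ring of the list in
which $\beta_i$ occurs $\kappa_i$ times. Lengthening a list preserves its
syzygies, so it is enough to consider the rings $T^\kappa$ in part 1.

For part 2, choose $u\in\ker_\zz A$ with $Bu\neq0$. Moves of type one preserve
every $Bx_i$, and the move $(u,-u)$ does not. So $m\geq2$, and part 1 gives
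$m\geq e$. Conversely, a variable of $T^\kappa$ is a variable of $T$ with a
label that names a copy of $\beta_i$. Take two monomials that are equal in
$T^\kappa$. After forgetting labels, they are connected by moves of degree at
most $e$. Each of these moves lifts, by handing the labels of the old variables
to the new ones. The resulting monomial differs from the target only in the
placement of the labels, which is corrected by swaps of degree two. Thus the
ideal of $T^\kappa$ is generated in degree at most $e$, and $m\leq e$.

For part 3, note that $c=\max_\kappa\reg T^\kappa$ by part 1. The regularity of
$T^\kappa$ is the largest value of $j+\sum a_i$ with
$H^j_\mm(T^\kappa)_\bfa\neq0$. Repeating $\beta_i$ is the operation of Lemma
\ref{lem:segre}, and the top local cohomology of a polynomial ring in
$\kappa_i$ variables is nonzero exactly in the degrees $\leq-\kappa_i$.
Applying the lemma $N$ times, we find that $\reg T^\kappa$ is the maximum of
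$$j+\sum_{a_i\geq0}a_i+\sum_{a_i<0}(a_i+\kappa_i-1)$$
over the pairs $(j,\bfa)$ such that $H^j_\mm(T)_\bfa\neq0$ and
$a_i\leq-\kappa_i$ whenever $a_i<0$. For a fixed pair, a best choice is
$\kappa_i=\max(1,-a_i)$. This gives the formula for $c$. The regularity of this
$T^\kappa$ is attained in a homological degree that is at most its number of
variables, $\sum\kappa_i|\cF_{\beta_i}|$. Lemma \ref{lem:mono} now gives the
last claim.
\end{proof}

\begin{cor}\label{cor:normal}
We always have $c\geq\rho$. Equality holds if $T$ is normal, and this is the
case if $\Lambda(A,B,r)$ is normal for every $r$.
\end{cor}

\begin{proof}
Every $\cF_b$ is a Minkowski sum of atomic fibers, so the differences within
atomic fibers generate $\ker_\zz A$. Hence $\dim T=N+\rho$. Then
$H^{N+\rho}_\mm(T)\neq0$, and Theorem \ref{thm:exact} gives $c\geq\rho$. If $T$
is normal, this is its only nonzero local cohomology module, and its degrees
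are the negatives of the lattice points in the relative interior of the cone
\cite[Theorem 6.3.5]{BH}. These have $a_i\leq-1$ for all $i$, so $c=\rho$.

Now assume that all the liftings are normal. Let $(\bfk,e)$ be a nonzero point
in both the cone and the lattice of $T$, and let $\bfb$ be the list in which
$\beta_i$ occurs $k_i$ times. Choose $f_i\in\cF_{\beta_i}$. Then $e$ lies in
$\sum k_i\,\mathrm{conv}(B\cF_{\beta_i})$ and in
$\sum k_iBf_i+B(\ker_\zz A)$. So $(\bfb,e)$ lies in the cone and the lattice of
$\Lambda(A,B,|\bfk|)$, and it is therefore the image of a table. The slices of
this table express $(\bfk,e)$ as a sum of generators of the semigroup of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write the margin map as $\Lambda(A,B,d_1)$. Lemma \ref{lem:mono} and Theorem
\ref{thm:upper} give the existence of $c$, part 1, and the bound $c\leq\mu$.
The remaining claims follow from Corollary \ref{cor:normal}.
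\end{proof}

Without normality, $c$ can be much larger than $\rho$.

\begin{ex}\label{ex:gap}
Let $A$ have rows $(1,1,0,0)$ and $(0,0,1,1)$, and let $B=(0,1,0,k)$ with
$k\geq2$. Then $\rho=1$, $V=\{\pm1,\pm k\}$ and $\mu=2k+2$. The atomic degrees
are the two unit vectors, and $T$ is defined by $y_2^ky_3-y_1^ky_4$. Its only
nonzero local cohomology module is $H^3_\mm(T)$, with top degree $(k-2,-1)$. So
$c=k$ and $m=k+1$. It follows that $m_p=p+k$ for all $p\geq1$.
\end{ex}

\section{Generalizations and Extensions}

We now let $d_1,\ldots,d_k$ grow while $d_{k+1},\ldots,d_n$ stay fixed. A
syzygy \emph{involves} a level of a variable if the corresponding one-way
margin is nonzero. The lower bound $c\geq\rho$ determines exactly how far the
form of Theorem \ref{thm:main} extends.

\begin{cor}
The following are equivalent.
\begin{enumerate}
\item There is a constant $C$ such that, for all $p$ and all $d_1,\ldots,d_k$,
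every minimal $p$-th syzygy involves at most $p+C$ levels of each of the first
$k$ variables.
\item The vertices $1,\ldots,k$ all lie in the same facets of $\Delta$.
\end{enumerate}
\end{cor}

\begin{proof}
If the second condition holds, merge these variables into one and apply Theorem
\ref{thm:main}. If it fails, we may assume that some facet contains $2$ but not
$1$. Then $c\geq\rho\geq d_2-1$, which is unbounded.
\end{proof}

For independent sets there is still a linear bound whose slope depends only on
the links. Suppose that no face of $\Delta$ contains two of the vertices
$1,\ldots,k$. Let $Z=[d_{k+1}]\times\cdots\times[d_n]$. For $h\leq k$, let
$A_h$ take the margins of an array in $\nn^Z$ on the link of $h$. Let $B_0$
take its margins on the faces contained in $\{k+1,\ldots,n\}$. Put
$$A=A_1\oplus\cdots\oplus A_k,\qquad
B(a_1,\ldots,a_k)=(B_0a_1,\ a_2-a_1,\ \ldots,\ a_k-a_1),$$
and compute $g$ and $\mu$ for this pair, taking $g\mu=0$ if $\ker A=0$.

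\begin{thm}\label{thm:indep}
Let $\gamma\geq2$ bound the degrees of the elements of
$\cG(A_1),\ldots,\cG(A_k)$. Then for all $d_1,\ldots,d_k$ and all $p$, every
minimal $p$-th syzygy of the model has total degree at most
$\gamma(p+k|Z|g\mu)$. In particular, it involves at most this many levels of
each variable.
\end{thm}

For $p=1$ this is the independent set theorem of \cite{HiS}, conjectured in
\cite{HS}, with an explicit bound.

\begin{proof}
By adding empty levels we may assume that $d_1=\cdots=d_k=r$. The variables of
$S^{(r)}$ are $y_{h,i,z}$ with $h\in[k]$, $i\in[r]$ and $z\in Z$. Grade
$S^{(r)}$ and $R^{(r)}$ by the last $k-1$ blocks of $B$, and use the subscript
$0$ for the component of degree zero. Let $P$ be the polynomial ring on the
cells of the contingency table. Sending the cell $(i_1,\ldots,i_k,z)$ to
$\prod_hy_{h,i_h,z}$ maps $P$ onto $S^{(r)}_0$. Two monomials of $P$ have the
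same image in $R^{(r)}$ exactly when they have the same margins. So
$R^{(r)}_0$ is the toric ring of the model.

Take the component of degree zero of the minimal resolution of $R^{(r)}$. This
resolves $R^{(r)}_0$ by $P$-modules. The Graver basis of $A$ is the union of
those of the $A_h$. So by Theorem \ref{thm:upper}, the $q$-th term is a direct
sum of modules $M=(y^\bfw S^{(r)})_0$ with $|\bfw|\leq\gamma(q+k|Z|g\mu)$. This
holds trivially if $\ker A=0$. Every degree of $\Tor^P_p(R^{(r)}_0,\kk)$ occurs
in $\Tor^P_{p-q}(M,\kk)$ for some $q$ and some such $M$. Since $\gamma\geq2$,
it is enough to show that $\Tor^P_j(M,\kk)$ lies in degrees at most
$|\bfw|+2j$.

Put $\alpha_{h,z}=\sum_iw_{h,i,z}$ and $\alpha_z=\max_h\alpha_{h,z}$. If
$y^\bfw f$ is a monomial of $M$, then $f$ has at least
$\alpha_z-\alpha_{h,z}$ factors of the form $y_{h,i,z}$ for each pair $(h,z)$.
Select exactly this many, with the indices $i$ as small as possible, and call
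the product of all the selected factors the \emph{head} of $f$. Now multiply by
the cell $(i_1,\ldots,i_k,z)$. The head is unchanged if each $i_h$ is at least
as large as all the indices selected for $(h,z)$. Otherwise the sum of the
indices in the head drops.

Filtering by this sum, we obtain one cyclic subquotient of $M$ for each head.
It is generated in degree $\sum_z\alpha_z\leq|\bfw|$. It is the tensor product,
over $z\in Z$, of the Segre rings on the boxes of cells that preserve the head.
Its annihilator therefore has a Gr\"obner basis of variables and quadrics
\cite[Chapter 14]{St}. Upper semicontinuity and the Taylor resolution give the
bound $|\bfw|+2j$.
\end{proof}

\begin{ex}
The slope $\gamma$ cannot be lowered in general. Let $\Gamma$ be the no
three-way interaction model for $2\times q\times q$ tables. Let $\Delta$ be the
cone over $\Gamma$ with apex $1$, together with isolated vertices
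$2,\ldots,k$. The matrix of $\Gamma$ is a Lawrence lifting, so its Graver basis
is a minimal Markov basis \cite[Theorem 7.1]{St}, and its largest degree is
$\gamma=2q$. If only one level of each of $2,\ldots,k$ is used, the toric ring
is the $d_1$-th tensor power of that of $\Gamma$. For $d_1\geq p$ it has a
minimal $p$-th syzygy of degree $\gamma p$.
\end{ex}

Theorem \ref{thm:exact} determines $c$, but we have not found the best bound in
terms of Graver bases alone. Examples \ref{ex:ci} and \ref{ex:gap} both give
equality in the following candidate, which we have been unable to prove or
disprove.

\begin{ques}
Is it always true that $c\leq\rho+\frac12\sum_{v\in V}(\mu(v)-1)$?
\end{ques}

\section{Computations}

If a model is normal for every $d_1$ and has a minimal Markov move of type
$\rho+1$, then Theorem \ref{thm:main} forces $m_p=p+\rho$ for all $p\geq1$, over
every field. This gives the first two rows of the table below, where each
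complex is listed by its facets.
$$
\begin{array}{|c|c|c|c|c|}
\hline
\mbox{Model}&(d_2,\ldots,d_n)&m&c&m_p\ \ (p\geq1)\\
\hline
{}[12][13][23]&(3,3)&5&4&p+4\\
\hline
{}[12][13][23]&(2,q)&q&q-1&p+q-1\\
\hline
{}[13][23]&(2,q)&2&q&p+\min(p,q)\\
\hline
{}[1][2]&(q)&2&q-1&p+\min(\lfloor\sqrt p\rfloor,q-1)\\
\hline
\end{array}
$$

The $K\times3\times3$ model is compressed, and hence normal \cite{Su}. It has
$\rho=4$ and a minimal Markov move of type $5$ \cite{AT}. Only the existence of
this move is used, so Theorem \ref{thm:main} also derives the upper bound of
\cite{AT} from normality. The $K\times2\times q$ model is the Lawrence lifting
of the incidence matrix of a complete bipartite graph. It is unimodular, and
hence normal, and the cycles of length $2q$ give minimal Markov moves of type
$q$ \cite{DS}.

The third row is Example \ref{ex:ci}. In the last row we assume characteristic
zero. There the only atomic degree is $1$, and the Cayley rings of atomic lists
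are defined by the $2\times2$ minors of generic matrices with $q$ columns. The
entry follows from Theorem \ref{thm:exact} and Lascoux's resolution \cite{La},
whose $j$-th strand starts in homological degree $j^2$ for $j\leq q-1$.

Finally, normality cannot be dropped from part 3 of Theorem \ref{thm:main}. The
no three-way interaction model for $K\times3\times4$ tables has $\rho=6$ and
$m\geq8$ \cite{HS}, so $m_p\geq p+7$ for all $p\geq1$.

\end{document}
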